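# A short proof of the classification of two-dimensional simply connected abelian locally Nash groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baro, de Vicente and Otero proved that two-dimensional simply connected abelian locally Nash groups fall into six families. Their proof combines an extension theorem for algebraic addition theorems with a theorem of Painlevé, which they quote. We prove the extension theorem in about a page, by differentiating a minimal polynomial. We also give a short proof of Painlevé's theorem. The argument uses neither model theory nor the theory of algebraic groups.

## 1. Statements and previous work

Let $k=\mathbb R$ or $\mathbb C$, and let $M$ be the fraction field of the ring of convergent power series over $k$ in $n$ variables. All subfields of $M$ are assumed to contain $k$. For subfields $A,B$ we use two pieces of notation.

- $A*B$ is the field of germs in the $2n$ variables $(u,v)$ generated by all $a(u)$ and $b(v)$ with $a\in A$, $b\in B$.
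- $A\sim B$ means that each field is algebraic over the other. Here a tuple stands for the field it generates.

A tuple $\phi\in M^n$ admits an *algebraic addition theorem* (AAT) if its components are algebraically independent and each $\phi_i(u+v)$ is algebraic over $k(\phi)*k(\phi)$. For real germs, these notions are the same over $\mathbb R$ and over $\mathbb C$.

A *Nash map* is an analytic semialgebraic map. A *locally Nash group* is a Lie group with an atlas whose chart images are semialgebraic, whose transition maps are Nash, and in which the group operations are Nash near every point. Isomorphisms are likewise required to be Nash near every point.

Let $f=(f_1,\dots,f_n)$ be *real meromorphic*, meaning that each $f_i$ is a quotient of entire functions on $\mathbb C^n$ with real coefficients. Suppose that $f$ admits an AAT and is a local diffeomorphism at some $c\in\mathbb R^n$. Then $(\mathbb R^n,+,f)$ denotes $\mathbb R^n$ with the atlas of translates of the chart $u\mapsto f(u+c)$. Section 4 checks that this is well defined.

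*Painlevé's families* consist of the following fields and their images under $GL_2(\mathbb C)$. Here $\wp,\zeta,\sigma$ are the Weierstrass functions of any lattice $\Omega\subset\mathbb C$.

| Family | Fields |
|---|---|
| $\mathcal P_1$ | $\mathbb C(x,y)$ |
| $\mathcal P_2$ | $\mathbb C(x,e^y)$ |
| $\mathcal P_3$ | $\mathbb C(e^x,e^y)$ |
| $\mathcal P_4$ | $\mathbb C(\wp(x),\ y-a\zeta(x))$, with $a\in\{0,1\}$ |
| $\mathcal P_5$ | $\mathbb C(\wp(x),\ e^y\sigma(x-a)/\sigma(x))$, with $a\in\mathbb C$ |
| $\mathcal P_6$ | the field $\mathbb C(\Lambda)$ of meromorphic functions periodic under a lattice $\Lambda\subset\mathbb C^2$, when it has transcendence degree 2 |

**Theorem A** ([BVO1, Theorems 4.3 and 5.5]).

1. Every simply connected $n$-dimensional abelian locally Nash group is isomorphic to some $(\mathbb R^n,+,f)$.
2. If $n=2$, then $f$ is algebraic over a field in one of $\mathcal P_1,\dots,\mathcal P_6$.
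3. If $f$ and $g$ are algebraic over fields in different families, then $(\mathbb R^2,+,f)$ and $(\mathbb R^2,+,g)$ are not isomorphic.
4. Each of the six families occurs.

This is the main theorem. It rests on the next two, both of which we prove.

**Theorem B** (extension theorem, [BVO1, Theorem 3.12]). Let $\phi\in M^n$ admit an AAT. There is a finitely generated subfield $L\subset M$, closed under partial derivatives, such that $L\sim\phi$ and:

1. $a(u+v)\in L*L$ for every $a\in L$;
2. every element of $L$ is a quotient of entire functions with coefficients in $k$;
3. $L$ is invariant under translation by $k^n$.

The formulation in [BVO1] follows by choosing a transcendence basis $\psi_1,\dots,\psi_n$ of $L$ and a primitive element $\psi_0$ over it.

**Theorem C** (Painlevé [P]). A meromorphic map $f=(f_1,f_2)$ on $\mathbb C^2$ that admits an AAT and has nonzero Jacobian is algebraic over a field in one of $\mathcal P_1,\dots,\mathcal P_6$.

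Throughout, "nonzero" for a function means not identically zero.

### Known proofs

I know of two routes to Theorem A.

The first is that of [BVO1], streamlined in [BVO2, BVO3]. Its proof of Theorem B needs a limiting argument to show that translates of $\phi$ are algebraic over $k(\phi)$. It then adjoins translates repeatedly on shrinking domains. Finally it applies a theorem on separately rational functions, which is proved at length in [BVO1] and quoted from Bochner in [BVO2]. Theorem C is quoted from Painlevé's 54-page memoir, as it is in the finer classification [BVO4]. See Abe [A] for a later treatment of global functions with an AAT in $n$ variables.

The second route uses the theorem of Hrushovski and Pillay [HP], based on the group configuration, to pass to an algebraic group. It then applies the Barsotti–Chevalley theorem and the Rosenlicht–Serre theory of extensions. Bao, Chen and Hu [BCH] obtain a classification in all dimensions this way.

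### What is new

The theorems are known. The contribution is the proofs of Theorems B and C.

- For Theorem B, derivations and one lemma on Taylor coefficients replace all three steps above. A reader who grants Theorem C, as [BVO1] does, needs only Sections 2 and 4.
- Section 3 proves Theorem C by taking leading coefficients in one Laurent expansion of the addition formula.

Several ideas are borrowed. Seeking an equation for $\phi(u+v)$ whose coefficients depend only on $u+v$ is due to H. A. Schwarz. Continuation by doubling is classical. Both are used in [BVO1]. Lemma 2 is modelled on Rosenlicht's dichotomy for algebraic groups [Mi, §4], but does not use it. Section 4 follows [MS] and [BVO1], with shorter arguments.

### Background used

Besides elementary field theory, complex analysis and Lie theory, we use these textbook facts.

- A normal variety is smooth in codimension one.
- A meromorphic function on $\mathbb C^n$ is a quotient of entire functions [GR, Ch. VIII, §B].
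- An analytic germ is Nash if and only if it is algebraic over the rational functions [BCR, Proposition 8.1.8].
- For a lattice $\Lambda\subset\mathbb C^2$, the field $\mathbb C(\Lambda)$ has transcendence degree at most 2 [S, Ch. 5, §11].
- The function $\wp$ admits an AAT, and the elliptic functions form the field $\mathbb C(\wp,\wp')$. Translation by $\omega\in\Omega$ adds a constant $\eta(\omega)$ to $\zeta$ and multiplies $\sigma(x-a)/\sigma(x)$ by $e^{-a\eta(\omega)}$. For a basis of $\Omega$, Legendre's relation gives $\omega_1\eta(\omega_2)-\omega_2\eta(\omega_1)\ne0$ [C, Ch. III–IV].

## 2. Proof of the extension theorem

If $\phi\sim\psi$ are $n$-tuples and $\phi$ admits an AAT, then so does $\psi$, by transitivity of algebraicity. If $\phi$ has nonzero Jacobian, then so does $\psi$: differentiating minimal polynomials puts each $d\phi_i$ in the $M$-span of the $d\psi_j$.

Expansion in powers of $v$ embeds the germs in $(u,v)$ into the fraction field of $M[[v]]$. It sends $A*M$ into the fraction field of $A[[v]]$, and for $b\in M$ it gives
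$$b(u+v)=\sum_\alpha \partial^\alpha b(u)\,\frac{v^\alpha}{\alpha!}.$$
Germs $e_j(v)$ that are linearly independent over $k$ remain so over the coefficient field $M$, as one sees by clearing denominators and comparing coefficients. Hence $A*B$ is the fraction field of $A\otimes_kB$.

**Lemma 1.** Let $A\subset M$ be a subfield and let $b\in M$.

(i) If $b(u+v)$ is algebraic over $A*M$, then every $\partial^\alpha b$ is algebraic over $A$.

(ii) If $b(u+v)\in M*M$ and every $\partial^\alpha b$ lies in $A$, then $b(u+v)\in A*A$.

*Proof.* (i) Let $\delta$ be a derivation of $M$ that kills $A$, and let it act on $M[[v]]$ coefficientwise. Its extension to the fraction field kills $A*M$, so it kills the algebraic element $b(u+v)$. Thus $\delta(\partial^\alpha b)=0$. In characteristic zero, an element killed by all such $\delta$ is algebraic over $A$.

(ii) We show that $b(u+v)\in M*B$ implies $b(u+v)\in A*B$, for any subfield $B$. Write
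$$b(u+v)\sum_j q_j(u)e_j(v)=\sum_j p_j(u)e_j(v),$$
where $p_j,q_j\in M$, $q_1=1$, and the $e_j\in B$ are linearly independent over $k$. Choose an $A$-linear projection $\pi:M\to A$. Clear the denominators of the $e_j(v)$ and apply $\pi$ coefficientwise. Since $b(u+v)\in A[[v]]$, the identity persists with $\pi(p_j),\pi(q_j)$ in place of $p_j,q_j$. The sum on the left is still nonzero because $\pi(q_1)=1$. So $b(u+v)\in A*B$.

Apply this with $B=M$, exchange $u$ and $v$, and apply it with $B=A$. ∎

**Proof of Theorem B.**

*The field.* Let $P_i$ be the monic minimal polynomial of $\phi_i(u+v)$ over $M*M$. The derivations $D_j=\partial/\partial u_j-\partial/\partial v_j$ preserve $M*M$ and kill $\phi_i(u+v)$. Applying $D_j$ to $P_i(\phi_i(u+v))=0$ gives an equation of lower degree, so $D_j$ kills every coefficient of $P_i$.

The coefficients of $P_1,\dots,P_n$ therefore have the form $b(u+v)$, with $b$ in a finite set $S\subset M$. In particular $\phi$ is algebraic over $k(S)$. Put
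$$L=k(\partial^\alpha b:\ b\in S,\ \alpha\in\mathbb N^n).$$

The polynomial $P_i$ divides the minimal polynomial of $\phi_i(u+v)$ over $k(\phi)*k(\phi)$, so its coefficients are algebraic over that field. By Lemma 1(i), $L$ is algebraic over $k(\phi)$. Thus $L\sim\phi\sim k(S)$.

The field generated by $S$ and its first derivatives is already closed under derivatives. To see this, differentiate the minimal polynomial over $k(S)$ of any of its elements. So this field is $L$, and $L$ is finitely generated.

*Property (1).* The elements $a\in L$ with $a(u+v)\in L*L$ form a field closed under derivatives. It contains $S$ by Lemma 1(ii), so it equals $L$.

*Property (2).* By finite generation, all elements of $L$ are meromorphic on one ball $B_r\subset\mathbb C^n$ about $0$. Let $a\in L$. By (1), $a(u+v)$ extends to a meromorphic function $F$ on $B_r\times B_r$. The diagonal is not contained in the polar set of $F$, because $F=a(u+v)$ near $0$. So $F(u,u)$ continues $a(2u)$ meromorphically to $B_r$.

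Thus all elements of $L$ are meromorphic on $B_{2r}$, and by iteration on $\mathbb C^n$. Write $a=p/q$ with $p,q$ entire. If $k=\mathbb R$, multiply both by $\overline{q(\bar u)}$ to make their coefficients real.

*Property (3).* For $c$ in a dense open set $U\subset k^n$, we may put $v=c$ in the addition formulas for the generators of $L$. So translation by $c$ maps $L$ into itself. Since $U+U=k^n$, every translation does, and each is onto because its inverse is a translation. ∎

If $f$ is meromorphic on $\mathbb C^n$ and admits an AAT, translating the relation $f\sim L$ gives
$$f(u+c)\sim f(u)\quad\text{for all }c\in\mathbb C^n. \tag{T}$$

## 3. Proof of Painlevé's theorem

In this section $k=\mathbb C$. Call a field $L$ of meromorphic functions on $\mathbb C^n$ an *addition field* if:

- it is finitely generated, of transcendence degree $n$, and closed under derivatives;
- $a(u+v)\in L*L$ for all $a\in L$;
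- it contains $n$ functions with nonzero Jacobian.

Such a field is translation invariant, by the proof of (3) above. Its group $\Lambda$ of common periods is discrete, because a map with nonzero Jacobian is injective on some open set. We let the partial derivatives act coefficientwise on the Laurent series field $L((t))$.

**Lemma 2.** For an addition field $L$, either $\Lambda$ is a lattice, or there is a field embedding $\iota:L\to L((t))$ over $\mathbb C$ that commutes with derivatives and whose image is not contained in $L[[t]]$.

One can think of $\iota$ as translation by a point that tends to infinity as $t\to0$.

*Proof.* Choose generators $a_1,\dots,a_m$ of $L$ such that $\psi=(a_1,\dots,a_n)$ has Jacobian $J\neq0$ and $a_m=1/J$. Over a common denominator, write
$$a_i(u+c)=\frac{\sum_j e_j(u)\,p_{ij}(c)}{\sum_j e_j(u)\,p_{0j}(c)}\qquad(1\le i\le m), \tag{$*$}$$
where $p_{ij}\in L$, $p_{01}=1$, and the $e_j\in L$ are linearly independent over $\mathbb C$.

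Fixing a general $u$ shows that $\mathbb C(p_{ij})$ contains a translate of $L$, so it equals $L$. Thus $L$ is the function field of the projective variety $Y$ obtained as the Zariski closure of the image of $c\mapsto[p_{ij}(c)]$.

*Case 1: some $\xi\in Y$ has $\xi_{0j}=0$ for all $j$.*

There is an embedding $\gamma:L\to\mathbb C((t))$ sending the maximal ideal at $\xi$ into $t\mathbb C[[t]]$. Indeed, blow up $\xi$ and normalize. The fibre over $\xi$ has codimension one, so it contains a smooth point of the new variety. Expand in local parameters $s_1,\dots,s_n$ there, and substitute for them algebraically independent elements of $t\mathbb C[[t]]$. This is injective on the local ring: each nonzero element is algebraic over $\mathbb C(s)$, and so divides a nonzero polynomial in $s$.

The map $L\otimes_{\mathbb C}L\to L((t))$ given by $a\otimes b\mapsto a\,\gamma(b)$ is injective, as one sees by comparing coefficients. It therefore extends to $L*L$. Let $\iota(a)$ be the image of $a(u+c)$. Then $\iota$ is an embedding that commutes with derivatives.

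Choose $(i,j)$ with $\xi_{ij}\ne0$, so that $i\ge1$. Every $\gamma(p_{0l})$ has larger order than $\gamma(p_{ij})$. By $(*)$ and the independence of the $e_l$, the series $\iota(a_i)$ has a pole.

*Case 2: there is no such point.*

Suppose $\Lambda$ is not a lattice. Then it lies in a real hyperplane. So we can choose points $c_1,c_2,\dots$, at which $p=(p_{ij})$ is holomorphic, with
$$\operatorname{dist}(c_\mu-c_\nu,\Lambda)\ge1\qquad(\mu\ne\nu).$$
After passing to a subsequence, $[p(c_\nu)]$ converges to some $\xi\in Y$.

The function $\sum_j\xi_{0j}e_j$ is nonzero. Choose a ball $B$ of diameter less than 1, near whose closure the $e_j$ are holomorphic and this function has no zero. By $(*)$, the functions $a_i(u+c_\nu)$ are holomorphic on $B$ for large $\nu$ and converge uniformly there. Since $1/J$ is among the $a_i$, the limit $\psi_\infty$ of $\psi(u+c_\nu)$ is a local biholomorphism.

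Choose a polynomial $Q\ne0$ such that all $p_{ij}$ are integral over $\mathbb C[\psi,1/Q(\psi)]$. Choose $w$ in the open set $\psi_\infty(B)$ with $Q(w)\ne0$. By Hurwitz's theorem, for large $\nu$ there is $d_\nu\in c_\nu+B$ with $\psi(d_\nu)=w$. By integrality, $p$ is holomorphic at each $d_\nu$, and the values $p(d_\nu)$ lie in a finite set.

Hence $p(d_\mu)=p(d_\nu)$ for some $\mu\ne\nu$, and $(*)$ gives $d_\mu-d_\nu\in\Lambda$. This contradicts the choice of the $c_\nu$. ∎

Given an embedding $\iota$ as in Lemma 2, let $\kappa\subset L$ be the set of constant terms of the series in $\iota(L)\cap L[[t]]$. It is a field closed under derivatives. For $a\ne0$, let $\operatorname{lc}(a)\in L$ be the leading (first nonzero) coefficient of $\iota(a)$.

**Lemma 3.**

(i) The field $\kappa$ has transcendence degree less than $n$.

(ii) If $g=\operatorname{lc}(a)$, then $\partial_jg/g\in\kappa$ for all $j$.

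(iii) If $\kappa=\mathbb C$, then $L$ contains $\ell$ or $e^\ell$ for some linear form $\ell\ne0$.

*Proof.* (i) Some $b\neq0$ has $\iota(b)$ of positive order, namely the inverse of an element whose image has a pole. Suppose $\iota(b_1),\dots,\iota(b_n)\in L[[t]]$ had algebraically independent constant terms. Then $b,b_1,\dots,b_n$ would be algebraically independent: divide a relation by the largest possible power of $b$ and take constant terms. This is impossible in $L$.

(ii) The element $\partial_jg/g$ is the constant term of $\iota(\partial_ja/a)\in L[[t]]$.

(iii) By (ii), every $\operatorname{lc}(a)$ is a constant multiple of some $e^\ell$. We are done unless all of them are constant. In that case take a nonconstant $a\in L$. Some $\iota(\partial_ja)$ is nonzero, so $\iota(a)$ has a first nonconstant coefficient $z$. Each $\partial_jz$ is either zero or $\operatorname{lc}(\partial_ja)$, hence constant. So $z$ is a nonconstant affine function. ∎

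**Corollary 4** (Weierstrass). An addition field $N$ in one variable $x$ is contained in $\mathbb C(x)$, in some $\mathbb C(e^{\lambda x})$, or in a field of elliptic functions.

*Proof.* If the periods do not form a lattice, Lemmas 2 and 3 show that $N$ is a finite extension of $\mathbb C(x)$ or of some $\mathbb C(e^{\lambda x})$. In the second case, translation by $2\pi i/\lambda$ is an automorphism of this finite extension, so it has finite order. After dividing $\lambda$ by that order, $N$ consists of meromorphic functions of $e^{\lambda x}\in\mathbb C^*$. Finally, an algebraic function that is meromorphic on $\mathbb C$ or $\mathbb C^*$ is rational. ∎

**Proof of Theorem C.** Theorem B gives an addition field $L\sim f$ on $\mathbb C^2$. If its period group $\Lambda$ is a lattice, then $L\subset\mathbb C(\Lambda)\in\mathcal P_6$. Otherwise take $\iota$ and $\kappa$ as above.

*Step 1. In suitable linear coordinates $(x,y)$, the field $N=\{a\in L:\partial_ya=0\}$ contains $\kappa$ and is larger than $\mathbb C$.*

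If $\kappa=\mathbb C$, take $x=\ell$ from Lemma 3(iii). Otherwise $\kappa$ has transcendence degree 1. Choose $s\in\kappa$ with, say, $\partial_1s\ne0$, and put $r=\partial_2s/\partial_1s\in\kappa$. The derivation $\partial_2-r\partial_1$ kills $s$, so it kills $\kappa$. Applying it to $\partial_1s$ and to $r$ gives
$$0=\partial_1(r\,\partial_1s)-r\,\partial_1^2s=(\partial_1r)(\partial_1s),\qquad \partial_2r=r\,\partial_1r.$$
So $r$ is constant, and we choose coordinates with $\partial_y=\partial_2-r\partial_1$.

*Step 2. After rescaling $y$, the field $L$ contains a nonzero function of the form*
$$F=y+h(x)\quad\text{(additive case)}\qquad\text{or}\qquad F=e^yh(x)\quad\text{(multiplicative case)}.$$

Choose $a\in L$ with $\partial_ya\ne0$, and let $g=\operatorname{lc}(\partial_ya)$. Then $g=\partial_yz$, where $z\in L$ is the corresponding coefficient of $\iota(a)$.

By Lemma 3(ii), both $\lambda=\partial_yg/g$ and $\partial_xg/g$ lie in $N$. So $\partial_y\lambda=0$ and $\partial_x\lambda=\partial_y(\partial_xg/g)=0$, and $\lambda$ is constant. If $\lambda\ne0$, rescale $y$ to make $\lambda=1$ and take $F=g$. If $\lambda=0$, take $F=z/g$, which satisfies $\partial_yF=1$.

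*Step 3. Identification of $N$.*

Since $\partial_yF\ne0$, the function $F$ is transcendental over $N$. So $N$ has transcendence degree 1. It is closed under derivatives, and it is finitely generated because it is a subfield of $L$. By Lemma 1(ii), it is an addition field in the variable $x$.

By Corollary 4, after rescaling $x$ we have $N\subset K$, where $K$ is $\mathbb C(x)$, $\mathbb C(e^x)$ or $\mathbb C(\wp,\wp')$. In each case $L\sim K(F)$.

*Step 4. Identification of $h$.*

In the additive case put $Dh=h'$ and $\Delta_ch=h(x+c)-h(x)$. In the multiplicative case put $Dh=h'/h$ and $\Delta_ch=h(x+c)/h(x)$. These functions lie in $N\subset K$, because $L$ is closed under derivatives and translations.

Let $\omega$ be a period of $K$. Then $\Delta_c\Delta_\omega h=\Delta_\omega\Delta_ch$ is trivial for every $c$, so $\Delta_\omega h$ is constant. Note also that a summand $\beta x$ of $h$ in the additive case, or a factor $e^{\beta x}$ in the multiplicative case, can be removed by taking $y+\beta x$ as the new coordinate $y$.

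Suppose first that $K=\mathbb C(\wp,\wp')$. By Legendre's relation, the pair $(\beta\omega_i-a\eta(\omega_i))_{i=1,2}$ takes every value in $\mathbb C^2$ as $a,\beta$ range over $\mathbb C$. So we can match the constants $\Delta_{\omega_1}h$ and $\Delta_{\omega_2}h$, and obtain
$$h=\beta x-a\zeta(x)+h_0\qquad\text{or}\qquad h=e^{\beta x}\,\frac{\sigma(x-a)}{\sigma(x)}\,h_0,$$
with $h_0$ elliptic. Remove $\beta$. In the additive case, if $a\ne0$, rescale $y$ and $F$ to make $a=1$. Then $K(F)$ is algebraic over a field in $\mathcal P_4$ or $\mathcal P_5$.

Suppose now that $K=\mathbb C(w)$, where $w=x$ or $w=e^x$. If $w=e^x$, remove a suitable $\beta x$ or $e^{\beta x}$ to make $h$ periodic under $2\pi i$. Then $h=H(w)$, with $H$ meromorphic on $\mathbb C$ or $\mathbb C^*$.

- In the additive case $H'$ is rational. Its residues vanish because $H$ is single-valued, so $H$ is rational.
- In the multiplicative case $H'/H$ is rational with integer residues. So $H=Re^P$ with $R,P$ rational. Since $\Delta_ch\in K$, the difference $P(w(x+c))-P(w(x))$ is a rational function of $w$ whose exponential is rational. It is therefore constant for each $c$. Hence $P(w(x))$ is affine in $x$, and the factor $e^P$ can be removed.

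Thus we may assume $h\in K$. Then $K(F)$ is $\mathbb C(w,y)$ or $\mathbb C(w,e^y)$, which belongs to $\mathcal P_1$, $\mathcal P_2$ or $\mathcal P_3$. ∎

## 4. Proof of the main theorem

Call an analytic germ $\phi:(\mathbb R^n,0)\to\mathbb R^n$ a *chart* if $d\phi(0)$ is invertible.

**Lemma 5.**

(i) If a chart $\phi$ admits an AAT, the translates of a small representative of $\phi$ make $(\mathbb R^n,+)$ a locally Nash group $G_\phi$.

(ii) Every simply connected abelian locally Nash group is isomorphic to some $G_\phi$.

(iii) The isomorphisms $G_\phi\to G_\psi$ are the maps $\alpha\in GL_n(\mathbb R)$ with $\psi\circ\alpha\sim\phi$.

*Proof.* Put $m(p,q)=\phi(\phi^{-1}(p)+\phi^{-1}(q))$. The chart $\phi$ admits an AAT exactly when $m$ is algebraic, that is, Nash on $B'\times B'$ for some ball $B'$ about $\phi(0)$.

(i) Choose a smaller ball $B$ about $\phi(0)$ such that $V=\phi^{-1}(B)$ satisfies $V-V\subset\phi^{-1}(B')$. The transition maps between translates of $(V,\phi)$ have the form $p\mapsto m(p,\phi(c))$ with $c\in V-V$. Their domains $\{p\in B:m(p,\phi(c))\in B\}$ are semialgebraic, so they are Nash. In the charts centred at $a$, $b$ and $a+b$, addition is $m$. In the charts centred at $a$ and $-a$, inversion has the semialgebraic graph $m(p,q)=\phi(0)$.

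(ii) Identify the group, as an analytic group, with $(\mathbb R^n,+)$. Let $\phi$ be one of its charts at $0$. Addition is locally Nash, so $\phi$ admits an AAT. Translations are locally Nash, so the identity map to $G_\phi$ is an isomorphism.

(iii) A continuous automorphism $\alpha$ of $\mathbb R^n$ is linear. In the charts centred at $a$ and $\alpha(a)$, it is $\psi\circ\alpha\circ\phi^{-1}$ for every $a$. This germ and its inverse are Nash exactly when $\psi\circ\alpha\sim\phi$. ∎

By (T) and Lemma 5, $(\mathbb R^n,+,f)=G_{f(u+c)}$ is a locally Nash group, and its structure does not depend on $c$.

**Proof of Theorem A.**

(1) Write the group as $G_\phi$ and apply Theorem B over $\mathbb R$. Let $f$ be a transcendence basis of $L$. It is real meromorphic. Since $f\sim\phi$, it admits an AAT and has nonzero Jacobian, so it is a local diffeomorphism at some $c\in\mathbb R^n$. By (T), $f(u+c)\sim\phi$. Lemma 5(iii) gives $G_\phi\cong(\mathbb R^n,+,f)$.

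(2) Apply Theorem C to $f$.

(3) By Lemma 5(iii) and (T), an isomorphism gives $g\circ\alpha\sim f$ for some linear $\alpha$. The families are stable under linear substitutions. So it suffices to show that if $f$ is algebraic over $K\in\mathcal P_i$, then $f$ determines $i$. By transcendence degree, $f\sim K$.

If finitely many meromorphic functions are algebraic over a field with period $\omega$, then some nonzero integer multiple of $\omega$ is a period of them all. Indeed, the translates of each function by $\mathbb Z\omega$ are roots of one polynomial. So the rank of the period group of $f$ equals that of $K$ if $i\le5$, and is at least 4 if $i=6$.

For $i=1,2,3$ the ranks are $0,1,2$. For $i=4$ the periods are $(\omega,a\eta(\omega))$ with $\omega\in\Omega$, so the rank is 2. For $i=5$ they are $(\omega,a\eta(\omega)+2\pi\sqrt{-1}\,m)$ with $\omega\in\Omega$ and $m\in\mathbb Z$, so the rank is 3.

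It remains to separate $\mathcal P_3$ from $\mathcal P_4$. Suppose $e^{\ell_1}$ and $e^{\ell_2}$ were algebraic over $\mathbb C(\wp(x),y-a\zeta(x))$, with $\ell_1,\ell_2$ independent linear forms. One of the forms involves $y$. Fixing a general value of $x$ would then make $e^{\lambda y}$ algebraic over $\mathbb C(y)$ for some $\lambda\ne0$, which is false.

(4) Take $\Omega=\mathbb Z+i\mathbb Z$, so that $\wp$ is real meromorphic. The maps
$$(x,y),\quad(x,e^y),\quad(e^x,e^y),\quad(\wp(x),y),\quad(\wp(x),e^y),\quad(\wp(x),\wp(y))$$
are real meromorphic and have nonzero Jacobian. They admit an AAT because $x$, $e^x$ and $\wp(x)$ do. Their components lie in fields of $\mathcal P_1,\dots,\mathcal P_6$ respectively, with $a=0$ in the fourth and fifth cases and $\Lambda=\Omega\times\Omega$ in the sixth. ∎
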